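\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\journal{}
\begin{document}

\begin{frontmatter}

\title{Stretched-Exponential Corrections in the Finite-Population Granovetter Model with Arbitrary Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability of a macroscopic cascade in Granovetter's threshold model beyond its exponential rate, with no smoothness assumption on the threshold distribution $F$. The rate, previously established for Beta thresholds, is given for every $F$ by the greatest convex minorant of $F$. Under the sole condition $\log F(t)=o(t^{-1/3})$ at the origin, we obtain the next term of the log-probability. It is proportional to $N^{1/3}$, with an explicit coefficient involving the first Airy zero and the absolutely continuous part of the curvature of the minorant. The exponent in the condition is optimal. We also prove matching bounds on the correction, with universal constants, for every $F$ and every population size. They show that the correction to the probability is polynomial exactly when the minorant is a polygon, and that every stretching exponent between $0$ and $1/3$ occurs. For Beta thresholds, each pinned interval of a nonuniform density carries a stretched-exponential cost that the exponential rate does not detect.
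\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A strike, a bank run or the adoption of a product can start with one person and end with a large share of a population. In Granovetter's description of such events~\cite{granovetter}, each individual joins once the active fraction reaches a personal threshold, and the thresholds are drawn independently from a distribution $F$. Among $N$ individuals, an unusual draw may carry a cascade far beyond the point at which the deterministic theory stops it. We ask how probable this is.

Fontanari~\cite{fontanari1} reduced the question, for a single instigator, to the propagation probability
\begin{equation}
Q_{N,k}=\mathbb P\left\{X_{(j)}\le j/N,\quad j=1,\ldots,k-1\right\},
\label{eq:Q}
\end{equation}
where $X_{(1)}\le\cdots\le X_{(k-1)}$ are $k-1$ ordered thresholds. Extensive seeds are treated in Ref.~\cite{ishikawa}. In Ref.~\cite{fontanari2}, the exponential rate $\psi_Q(x)$ of $Q_{N,k}$ for $k/N\to x$ was written as a constrained entropy minimum and calculated for all Beta distributions. The optimal threshold profile consists of free intervals and of pinned intervals, on which recruitment is marginal.

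That analysis leaves two questions open. Its proof depends on four properties of the minimizer that are verified only for the Beta family. It also determines $\log Q_{N,k}$ only up to $o(N)$, so it does not say whether the remaining factor is a power of $N$ or something much smaller.

We answer both questions. Let $\Phi_x$ be the greatest convex minorant of $F$ on $[0,x]$, and let $\phi_x$ be its slope. For every $F$, the rate is
\begin{equation}
\psi_Q(x)=x\log x+\int_0^x\log\phi_x(t)\,dt .
\label{eq:psi}
\end{equation}
Our main result gives the next term. Suppose that
\begin{equation}
t^{1/3}\log F(t)\longrightarrow0\qquad (t\to0).
\label{eq:H}
\end{equation}
Then, for $a=(k-1)/N\to x\in(0,1]$,
\begin{equation}
\log Q_{N,k}=N\psi_Q(a)-\kappa\,\mathcal A(x)\,N^{1/3}+o(N^{1/3}),
\qquad
\mathcal A(x)=\int_0^x\left(\frac{\phi_x'(t)}{\phi_x(t)}\right)^{2/3}dt .
\label{eq:main}
\end{equation}
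Here $\kappa=2^{-1/3}\omega_1\approx1.856$, and $-\omega_1$ is the largest zero of the Airy function. The derivative $\phi_x'$ exists almost everywhere because $\phi_x$ is monotone. The distribution may have atoms, gaps or a singular part, and there may be infinitely many pinned intervals. We also determine the size of the correction, up to universal constants and a logarithmic term, for every $F$, $N$ and $k$. This covers the cases in which $\mathcal A(x)$ vanishes or Eq.~(\ref{eq:H}) fails.

Several ingredients come from the theory of boundary crossings. Concave envelopes govern the exponential rate for Brownian motion with a trend~\cite{bischoff,hms}, whose exact asymptotics are known for piecewise linear trends~\cite{hashorva}. A related problem of optimal trajectories arises in bootstrap percolation~\cite{angel}. The Airy zero appears for Brownian motion above a parabola or a circle~\cite{groeneboom,ferrari}.

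The closest results concern random walks. Mallein~\cite{mallein} found the Airy coefficient for a walk penalized by its weighted area, when the weight has a bounded Riemann-integrable density. Ott and Velenik~\cite{ott} proved that the correction is of order $n^{1/3}$ above a $C^2$ floor with negative second derivative, and listed nonconcave floors among their open problems. We use the same reduction to an area-penalized walk, and Mallein's division into Brownian blocks. Their hypotheses do not hold here. Our weight is an arbitrary measure, of infinite mass already for Beta thresholds with $\alpha>1$, and the floor need not coincide with its envelope. The new elements are the treatment of this general case and the matching finite-sample bounds.

Section~\ref{sec:exact} converts the propagation event into a random-walk problem. Section~\ref{sec:finite} proves the finite-sample bounds and deduces the rate and the optimal profile. Section~\ref{sec:airy} proves Eq.~(\ref{eq:main}), Section~\ref{sec:beta} treats Beta and singular examples, and Section~\ref{sec:discussion} discusses the results. Four technical properties are verified in the appendices.

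\section{Exact finite-population propagation event}\label{sec:exact}

One agent is permanently active, and the other $N-1$ have independent thresholds with distribution function $F$ on $[0,1]$. Write $n=k-1\ge1$ and $a=n/N$. The cascade stops with exactly $k$ active agents with probability~\cite{fontanari1}
\begin{equation}
P_N(k)=\binom{N-1}{n}\,Q_{N,k}\,[1-F(k/N)]^{N-k}.
\label{eq:P}
\end{equation}
The counting argument behind this formula does not use continuity of $F$. Since the other factors are explicit, every estimate of $Q_{N,k}$ is also an estimate of $P_N(k)$. We assume $F(t)>0$ for $t>0$, because otherwise $Q_{N,k}=0$ for large $N$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Generate the thresholds as $X_i=F^{-1}(U_i)$, with independent uniform variables $U_1,\ldots,U_n$. Then $Q_{N,k}=\mathbb P(E_n)$, where
\begin{equation}
E_n=\{U_{(j)}\le u_j,\ j=1,\ldots,n\},\qquad u_j=F(j/N).
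\end{equation}

\subsection{The convex minorant of the boundary}

Let $v_0,\ldots,v_n$ be the largest convex sequence with $v_0=0$ and $v_j\le u_j$. It satisfies $v_n=u_n$. Its slopes and its \emph{bends} are
\begin{equation}
\lambda_j=v_j-v_{j-1}>0,\qquad \epsilon_j=\log(\lambda_{j+1}/\lambda_j)\ge0 .
\end{equation}
The minorant bends only where it touches the boundary: $\epsilon_j>0$ implies $v_j=u_j$. We compare $Q_{N,k}$ with an explicit product by setting
\begin{equation}
Q_{N,k}=\Pi_{N,k}\,e^{-\Delta_{N,k}},\qquad \Pi_{N,k}=\prod_{j=1}^n(n\lambda_j),
\label{eq:factor}
\end{equation}
and we call $\Delta_{N,k}$ the \emph{deficit}.

For $0<b\le1$, the continuum minorant $\Phi_b$ is the largest convex function on $[0,b]$ lying below the left limit $F(t^-)$, with $F(0^-)=0$. Its right derivative is $\phi_b$. Let $\hat v$ be the piecewise linear function with $\hat v(j/N)=v_j$. Both $\Phi_b$ and $\hat v$ are extended by zero to negative arguments. The following facts are proved in \ref{app:minorant}.

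\medskip\noindent
\textit{Property 1: Comparison of minorants.}
For $0<t<b$ and $1\le j\le n$,
\begin{equation}
\tfrac12F(t/2)\le\phi_b(t)\le\frac1{b-t},\qquad
\tfrac12F\Big(\frac{j}{2N}\Big)\le N\lambda_j\le\frac N{n-j+1}.
\label{eq:slopes}
\end{equation}
If $b\ge a$ and $\delta=\max\{b-a,1/N\}$, then
\begin{equation}
\Phi_b(t)\le\hat v(t)\ \text{ on }[0,a],\qquad \hat v(t-\delta)\le\Phi_b(t)\ \text{ on }[0,b].
\label{eq:shift}
\end{equation}
As $N\to\infty$ and $a\to x$, both $\Phi_a$ and $\hat v$ converge to $\Phi_x$ on $[0,x)$, so their slopes converge at the continuity points of $\phi_x$. If $\Phi_x$ is not affine on $(y,x)$, then $\Phi_a=\Phi_x$ on $[0,y]$ for all $a$ close to $x$.

\subsection{Changing the sampling distribution}

Under an auxiliary law $\widetilde{\mathbb P}$, let the $U_i$ be independent with density $1/(n\lambda_j)$ on the cell $(v_{j-1},v_j]$. Let $\xi_j$ count the points in this cell, and put
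\begin{equation}
S_j=\sum_{i=1}^j(\xi_i-1).
\end{equation}
All cells are equally likely. The counts therefore have the law of independent Poisson variables of mean one, conditioned on $S_n=0$. Summation by parts turns the likelihood ratio $\prod_j(n\lambda_j)^{\xi_j}$ into $\Pi_{N,k}\exp(-\sum_j\epsilon_jS_j)$, and hence
\begin{equation}
e^{-\Delta_{N,k}}=\widetilde{\mathbb E}\Big[\mathbf 1_{E_n}\exp\Big(-\sum_{j=1}^{n-1}\epsilon_jS_j\Big)\Big].
\label{eq:tilt}
\end{equation}
The inequality $S_j\ge0$ is equivalent to $U_{(j)}\le v_j$. Thus $E_n$ holds if $S_j\ge0$ for all $j$. Conversely, $E_n$ forces $S_j\ge0$ whenever $\epsilon_j>0$. In particular, $\Delta_{N,k}\ge0$.

From now on, $S$ denotes the unconditioned walk with Poisson counts. Its steps have mean zero and variance one. It starts from $0$, or from $y$ under $\mathbb E_y$. Define
\begin{align}
z_\ell(\epsilon_1,\ldots,\epsilon_{\ell-1})&=\mathbb E\Big[e^{-\sum_j\epsilon_jS_j};\ S_1,\ldots,S_{\ell-1}\ge0,\ S_\ell=0\Big],\\
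Z&=\mathbb E\Big[\prod_{j=1}^{n-1}w_j(S_j);\ S_n=0\Big].
\end{align}
Here $w_j(y)=0$ if $y<0$ and $\epsilon_j>0$, and $w_j(y)=e^{-\epsilon_j|y|}$ otherwise. Since $1/(e\sqrt n)\le\mathbb P(S_n=0)\le1$, the two observations above give
\begin{equation}
-\log Z-\log(en)\le\Delta_{N,k}\le-\log z_n(\epsilon).
\label{eq:sandwich}
\end{equation}
Both bounds depend on $F$ only through the bends.

\section{Convex minorants and a finite-sample estimate}\label{sec:finite}

\subsection{Matching bounds on the deficit}

Over $\ell$ steps the walk spreads to a height of order $\sqrt\ell$. This suggests measuring the bending of an interval of integers $I$ by
\begin{equation}
\sigma(I)=\sqrt{|I|}\,\min\{1,\epsilon(I)\},\qquad \epsilon(I)=\sum_{j\in I}\epsilon_j .
\end{equation}
Define
\begin{equation}
K=\max_{\mathcal F}\sum_{I\in\mathcal F}\log[1+\sigma(I)],
\end{equation}
where $\mathcal F$ ranges over families of disjoint intervals in $\{1,\ldots,n-1\}$. We show that there are universal constants $c$ and $C$ such that, for every boundary $0<u_1\le\cdots\le u_n\le1$,
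\begin{equation}
cK-\log(en)\le\Delta_{N,k}\le C\,[K+\log(en)].
\label{eq:finite}
\end{equation}
By Eq.~(\ref{eq:sandwich}), it suffices to bound $Z$ from above and $z_n$ from below. The lower bound uses a confinement estimate, proved in \ref{app:tube}. Let $V(r)=\{0\}$ for $r\le100$, and $V(r)=\mathbb Z\cap[\sqrt r,2\sqrt r]$ for $r>100$.

\medskip\noindent
\textit{Property 2: Confinement in a tube.}
Let $r_0,\ldots,r_\ell$ be positive integers with $|r_j-r_{j-1}|\le1$ and $r_\ell=1$. For every $y\in V(r_0)$,
\begin{equation}
\mathbb P_y\left\{0\le S_j\le4\sqrt{r_j-1},\ 0\le j\le\ell\right\}\ge\exp\Big(-C\sum_{j=1}^\ell\frac1{r_j}\Big),
\label{eq:tube}
\end{equation}
where $C$ is universal.

\paragraph{Upper bound on $Z$.}
Consider $I=\{p,\ldots,q\}$, with length $\ell$, mass $m=\epsilon(I)>0$ and $\sigma=\sigma(I)$. Call $j\in I$ late if $j-p+1\ge\ell/2$. Call $I$ forward if its late indices carry a mass $m'\ge m/2$.

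Suppose that $I$ is forward, and condition on the walk up to time $p-1$. For late $j$, the variable $S_j$ is a shifted Poisson variable with integer mean $s\ge\ell/2$. Its atoms are at most $(2\pi s)^{-1/2}\le\min\{0.4,(\pi\ell)^{-1/2}\}$. This has two consequences. First,
\begin{equation}
\mathbb E\,e^{-m'|S_j|}\le\frac{\coth(m'/2)}{\sqrt{\pi\ell}}\le\frac{1+4/m}{\sqrt{\pi\ell}}\le\frac3\sigma .
\end{equation}
Second, $|S_j|\ge\sqrt\ell/4$ with probability at least $1/2$, so the same expectation is at most $(1+e^{-\sigma/8})/2$. The smaller of these two bounds is at most $(1+\sigma)^{-c}$. By convexity of the exponential,
\begin{equation}
\prod_{j\in I}w_j(S_j)\le\sum_{j\ \mathrm{late}}\frac{\epsilon_j}{m'}\,e^{-m'|S_j|}.
\end{equation}
The conditional expectation of the left side is therefore at most $(1+\sigma)^{-c}$.

By the Markov property, $Z$ is at most the product of these bounds over the forward intervals of an optimal family $\mathcal F$. On the event $S_n=0$, we have $|S_j|=|S'_{n-j}|$, where $S'$ is the walk with the steps in reverse order. An interval that is not forward becomes forward for $S'$. Hence $Z$ is also at most the product over the remaining intervals. One of the two groups contributes at least $K/2$, so $Z\le e^{-cK/2}$.

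\paragraph{Lower bound on $z_n$.}
Property 2 with $r_0=r_n=1$ gives
\begin{equation}
-\log z_n(\epsilon)\le C\sum_j\frac1{r_j}+4\sum_j\epsilon_j\sqrt{r_j-1}.
\label{eq:tubecost}
\end{equation}
We choose the tube by an adaptive partition, in the spirit of Ref.~\cite{birman}. Set $\epsilon_n=1$ and allow the intervals to contain $n$. This increases $K$ by at most $\log(1+\sqrt n)$. Starting from $t_0=0$, let $t_i$ be the smallest integer for which $I_i=\{t_{i-1}+1,\ldots,t_i\}$ has $\sigma(I_i)\ge1$. The procedure ends at $t_M=n$, and $M\log2\le K$.

Write $\ell_i=|I_i|$. Put $s_0=s_M=1$, and $s_i=\min\{\ell_i,\ell_{i+1},\lceil\epsilon_{t_i}^{-2}\rceil\}$ for $0<i<M$. Define
\begin{equation}
r_j=\min\{s_{i-1}+j-t_{i-1},\ s_i+t_i-j\},\qquad t_{i-1}\le j\le t_i .
\end{equation}
Then $r_{t_i}=s_i$, and consecutive values differ by at most one.

On $I_i$ we have $r_j-1\le2(\ell_i-1)$. Minimality of $t_i$ gives $\sqrt{\ell_i-1}\,\epsilon(I_i\setminus\{t_i\})<1$, while $\epsilon_{t_i}\sqrt{s_i-1}\le1$. So $I_i$ contributes at most $\sqrt2+1$ to the second sum in Eq.~(\ref{eq:tubecost}). It contributes at most
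\begin{equation}
1+\log(1+\ell_i/s_{i-1})+\log(1+\ell_i/s_i)
\end{equation}
to the first. For $0<i<M$, let $J_i=I_i\cup I_{i+1}$. Each of the three possible values of $s_i$ satisfies $1/s_i\le\min\{1,\epsilon(J_i)\}^2$. Hence $\ell_i/s_i$ and $\ell_{i+1}/s_i$ are at most $\sigma(J_i)^2$. The $J_i$ with even $i$ are disjoint, and so are those with odd $i$, which gives $\sum_i\log[1+\sigma(J_i)]\le2K$. The two logarithms involving $s_0$ and $s_M$ are each at most $\log(1+n)$. Thus $-\log z_n\le C[K+\log(en)]$, and Eq.~(\ref{eq:finite}) is established.

Since $\log(1+\sigma)\le\frac32\sigma^{2/3}$, H\"older's inequality also yields a simpler bound. For any nonnegative bends of total mass $m$,
\begin{equation}
-\log z_\ell(\epsilon)\le C\left[\ell^{1/3}m^{2/3}+\log(e\ell)\right].
\label{eq:crude}
\end{equation}

\subsection{The exponential rate}

We next compare $\log\Pi_{N,k}=n\log a+N\int_0^a\log\hat v'$ with $N\psi_Q(a)$. Let $g\le h$ be increasing, absolutely continuous functions on $[s,s']$, with $h$ convex and $h'(s)>0$. Using $\log y\le y-1$ and integrating by parts against the nonincreasing function $1/h'$, we find
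\begin{equation}
\int_s^{s'}\log\frac{g'}{h'}\,dt\le\int_s^{s'}\frac{g'-h'}{h'}\,dt\le\frac{h(s)-g(s)}{h'(s)} .
\label{eq:logcomp}
\end{equation}
Apply this to the two pairs of functions in Eq.~(\ref{eq:shift}) with $b=a$, on $[0,a]$ and on $[1/N,a]$ respectively. Since $\Phi_a(t)\le t\phi_a(t)$ and $\lambda_n\le1$, we obtain, for $n\ge2$,
\begin{equation}
N\psi_Q(a)\le\log\Pi_{N,k}\le n\log a+N\int_{1/N}^a\log\phi_a\,dt+\log(eN).
\label{eq:Pi1}
\end{equation}
When $\log F$ is integrable, Eq.~(\ref{eq:slopes}) turns this into
\begin{equation}
0\le\log\Pi_{N,k}-N\psi_Q(a)\le\log(eN)+N\int_0^{1/N}\log\frac2{F(t/2)}\,dt .
\label{eq:Pi2}
\end{equation}

In this case the right side is $o(N)$. The total mass of the bends is at most $\log[2N/F(1/2N)]=o(N)$, so $\Delta_{N,k}=o(N)$ by Eq.~(\ref{eq:crude}). Moreover $\psi_Q(a)\to\psi_Q(x)$, because the slopes converge almost everywhere and Eq.~(\ref{eq:slopes}) makes their logarithms uniformly integrable.

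If $\log F$ is not integrable, use the bound $\phi_b(t)\le F(2t)/t$ for $t\le b/2$, which follows from convexity. Together with Eqs.~(\ref{eq:slopes}) and (\ref{eq:Pi1}), it shows that $\psi_Q(x)=-\infty$ and $N^{-1}\log\Pi_{N,k}\to-\infty$. Consequently, for every $F$ and $k/N\to x\in(0,1]$,
\begin{equation}
\lim_{N\to\infty}\frac1N\log Q_{N,k}=\psi_Q(x),
\end{equation}
with $\psi_Q$ given by Eq.~(\ref{eq:psi}). The rate is finite if and only if $\log F$ is integrable.

\subsection{The most probable realization}

The deficit also controls the thresholds of the recruits. On $E_n$ the likelihood ratio is at most $\Pi_{N,k}$, so $\mathbb P(A\mid E_n)\le e^{\Delta_{N,k}}\widetilde{\mathbb P}(A)$ for every event $A$. Under $\widetilde{\mathbb P}$, the thresholds are independent with distribution function $\hat v^{-1}(F(t))/a$ for $t<a$. By Eq.~(\ref{eq:shift}), this differs by at most $1/n$ from
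\begin{equation}
G_a^*(t)=\Phi_a^{-1}(F(t))/a .
\label{eq:profile}
\end{equation}
The empirical distribution function $\widehat G_n$ of $n$ independent variables deviates from its mean by more than $\eta$, in supremum norm, with probability at most $2e^{-2n\eta^2}$~\cite{massart}. Hence
\begin{equation}
\mathbb P\Big\{\sup_{t<a}|\widehat G_n(t)-G_a^*(t)|>\eta+\frac1n\ \Big|\ E_n\Big\}\le2e^{\Delta_{N,k}-2n\eta^2}.
\label{eq:conc}
\end{equation}
The conditional profile thus concentrates at $G_a^*$ whenever the rate is finite. Under Eq.~(\ref{eq:H}), the next section gives $\Delta_{N,k}=O(N^{1/3})$, so the distance is $O(N^{-1/3})$ in probability.

\section{The Airy correction}\label{sec:airy}

We now prove that, if $\log F(t)=O(t^{-1/3})$ and $k/N\to x\in(0,1]$, then $\mathcal A(x)$ is finite and
\begin{equation}
\lim_{N\to\infty}N^{-1/3}\Delta_{N,k}=\kappa\,\mathcal A(x).
\label{eq:deficit}
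\end{equation}
Under Eq.~(\ref{eq:H}), the right side of Eq.~(\ref{eq:Pi2}) is $o(N^{1/3})$. Equation~(\ref{eq:main}) then follows from Eq.~(\ref{eq:factor}).

Bends of size $\rho/N$ confine the walk to heights of order $N^{1/3}$, and it relaxes over $N^{2/3}$ steps. We need two estimates on this scale, both proved in \ref{app:brownian}.

\medskip\noindent
\textit{Property 3: Cost of one block.}
For $\rho,T>0$ there are numbers $\Theta_T(\rho)\in(0,1]$, with $-T^{-1}\log\Theta_T(\rho)\to\kappa\rho^{2/3}$ as $T\to\infty$, such that the following holds. If $N^{1/3}\sum_{j\le sN^{2/3}}\epsilon_j\to\rho s$ for all $s\in[0,T]$, then
\begin{equation}
\limsup_{N\to\infty}\ \sup_{y\in\mathbb Z}\ \mathbb E_y\prod_{1\le j\le TN^{2/3}}w_j(S_j)\le\Theta_T(\rho).
\end{equation}

\medskip\noindent
\textit{Property 4: Cost of constant bends.}
For fixed $\rho>0$ and $L=\lceil N^{5/6}\rceil$,
\begin{equation}
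-\log z_L(\rho/N,\ldots,\rho/N)\le\left[\kappa\rho^{2/3}+o(1)\right]LN^{-2/3}.
\end{equation}

\subsection{Upper bound on the probability}

Write $\rho(t)=\phi_x'(t)/\phi_x(t)$, and fix a point $t\in(0,x)$ at which this derivative exists and is positive. Then $\Phi_x$ is not affine on $(y,x)$ for some $y>t$. By Property 1, $\Phi_a=\Phi_x$ near $t$ for large $N$, and Eq.~(\ref{eq:shift}) gives $\hat v=\Phi_x+O(1/N)$ there. It follows that, for every real $s$,
\begin{equation}
N^{2/3}\left[\hat v(t+sN^{-1/3})-\Phi_x(t)-\phi_x(t)\,sN^{-1/3}\right]\longrightarrow\tfrac12\phi_x'(t)\,s^2 .
\end{equation}
These functions of $s$ are convex and the limit is smooth, so their derivatives converge locally uniformly. Therefore
\begin{equation}
N^{1/3}\log\frac{\hat v'(t+sN^{-1/3})}{\phi_x(t)}\longrightarrow\rho(t)\,s
\label{eq:local}
\end{equation}
locally uniformly in $s$. The bend $\epsilon_j$ is the jump of $\log\hat v'$ at $j/N$. Thus the bends near $Nt$ satisfy the hypothesis of Property 3, however irregular $F$ may be.

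Divide $\{1,\ldots,n-1\}$ into consecutive blocks of length $\ell=\lfloor TN^{2/3}\rfloor$, and discard the incomplete last block. Let $\theta_N(t)\le1$ be the expected product of the weights $w_j$ over the block containing $\lceil Nt\rceil$, maximized over the starting height. Set $\theta_N(t)=1$ if there is no such block. The Markov property gives
\begin{equation}
-N^{-1/3}\log Z\ge\frac{N^{2/3}}\ell\int_0^x[-\log\theta_N(t)]\,dt .
\end{equation}
By Eq.~(\ref{eq:local}) and Property 3, $\limsup\theta_N(t)\le\Theta_T(\rho(t))$ wherever $\rho(t)>0$. The integrand is nonnegative, so we may apply Fatou's lemma as $N\to\infty$, and again as $T\to\infty$. With Eq.~(\ref{eq:sandwich}), this yields
\begin{equation}
\liminf_{N\to\infty}N^{-1/3}\Delta_{N,k}\ge\kappa\,\mathcal A(x).
\label{eq:liminf}
\end{equation}

\subsection{Lower bound on the probability}

A local argument does not suffice here, because the bends may have substantial mass on a set of vanishing length. We show instead that, for a given total mass, no arrangement of bends is asymptotically more costly than the uniform one.

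We use three elementary facts. The function $\log z_\ell$ is nonincreasing in each bend. It is convex, by H\"older's inequality. Finally, forcing $S_t=0$ bounds $z_\ell$ from below by the product of the corresponding functions for the two pieces; we call this \emph{cutting} at $t$.

\paragraph{Averaging over cuts.}
Suppose that $\ell/N\to b>0$ and that the total mass $m_N$ of the bends tends to $m$. We claim that
\begin{equation}
\limsup_{N\to\infty}\left[-N^{-1/3}\log z_\ell(\epsilon)\right]\le\kappa\,b^{1/3}m^{2/3}.
\label{eq:interval}
\end{equation}
Take $L=\lceil N^{5/6}\rceil$ and $G=\lfloor\ell/L\rfloor-1$. For an offset $s\in\{0,\ldots,L-1\}$, cut at $s,s+L,\ldots,s+GL$. The two end pieces have length at most $2L$. By Eq.~(\ref{eq:crude}), they cost $O(N^{5/18})$ uniformly in $s$. Averaging over $s$ and using convexity, we get
\begin{align}
\log z_\ell(\epsilon)&\ge\frac1L\sum_{p=0}^{GL-1}\log z_L(\epsilon_{p+1},\ldots,\epsilon_{p+L-1})-O(N^{5/18})\nonumber\\
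&\ge G\log z_L(\bar\epsilon_1,\ldots,\bar\epsilon_{L-1})-O(N^{5/18}),
\end{align}
where
\begin{equation}
\bar\epsilon_i=\frac1{GL}\sum_{p=0}^{GL-1}\epsilon_{p+i}\le\frac{m_N}{GL}.
\end{equation}
For any $\rho>m/b$, all the $\bar\epsilon_i$ are eventually below $\rho/N$. Property 4 then bounds the left side of Eq.~(\ref{eq:interval}) by $\kappa b\rho^{2/3}$. Letting $\rho\downarrow m/b$ proves the claim.

\paragraph{The interior.}
Choose continuity points $y_0<\cdots<y_M$ of $\phi_x$ in $(0,x)$, with $y_0$ and $x-y_M$ smaller than a small number $\delta$. Cut at every $\lfloor Ny_i\rfloor$. By Property 1, the mass of the $i$th interior piece tends to $m_i=\log[\phi_x(y_i)/\phi_x(y_{i-1})]$. By Eq.~(\ref{eq:interval}), these pieces together cost at most $N^{1/3}$ times
\begin{equation}
\kappa\sum_{i=1}^M(y_i-y_{i-1})^{1/3}m_i^{2/3}+o(1)=\kappa\int_{y_0}^{y_M}\bar\rho(t)^{2/3}\,dt+o(1),
\end{equation}
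where $\bar\rho=m_i/(y_i-y_{i-1})$ on $[y_{i-1},y_i)$.

Let the mesh tend to zero with $y_0$ and $y_M$ fixed. Then $\bar\rho\to\rho$ at every point where $\phi_x$ is differentiable. The integral of $\bar\rho$ is constant, so $\bar\rho^{2/3}$ is bounded in $L^{3/2}$ and is uniformly integrable. The integral above therefore converges to $\int_{y_0}^{y_M}\rho^{2/3}<\infty$. This is the step at which the singular part of the curvature drops out.

\paragraph{The two ends.}
For $j\le n/2$, Eq.~(\ref{eq:slopes}) and the assumption on $F$ give
\begin{equation}
\sum_{i=j}^{n-j}\epsilon_i=\log\frac{\lambda_{n-j+1}}{\lambda_j}\le\log\frac{2N}{jF(j/2N)}\le C\Big(\frac Nj\Big)^{1/3}.
\end{equation}
Cut the two end pieces at the distances $j=1,2,4,\ldots$ from $0$ and from $n$. By Eq.~(\ref{eq:crude}), a piece lying between the distances $j$ and $2j$ costs at most $C[N^{1/3}(j/N)^{1/9}+\log N]$. The total is at most $C\delta^{1/9}N^{1/3}+O(\log^2N)$. Altogether,
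\begin{equation}
\limsup_{N\to\infty}N^{-1/3}\Delta_{N,k}\le\kappa\int_{y_0}^{y_M}\rho^{2/3}\,dt+C\delta^{1/9}.
\end{equation}
Comparison with Eq.~(\ref{eq:liminf}) shows that $\mathcal A(x)<\infty$. Letting $\delta\to0$ establishes Eq.~(\ref{eq:deficit}), and hence Eq.~(\ref{eq:main}).

\subsection{The condition at the origin}

The $o(t^{-1/3})$ in Eq.~(\ref{eq:H}) cannot be weakened to $O(t^{-1/3})$. Take $F(t)=\exp(1-t^{-1/3})$, which is convex on $[0,1/64]$, and let $x<1/64$. Then $v_j=u_j$ and $\phi_a=F'$. By Jensen's inequality, each cell contributes a nonnegative amount to $\log\Pi_{N,k}-N\psi_Q(a)$. The first cell alone contributes
\begin{equation}
\log[NF(1/N)]-N\int_0^{1/N}\log F'(t)\,dt=\tfrac12N^{1/3}+O(\log N).
\end{equation}
Since Eq.~(\ref{eq:deficit}) still holds, Eq.~(\ref{eq:main}) fails for this distribution.

\section{Beta densities and other types of correction}\label{sec:beta}

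\subsection{The four Beta profiles}

Let $f(t)\propto t^{\alpha-1}(1-t)^{\beta-1}$ and $0<x<1$. Condition~(\ref{eq:H}) holds for all $\alpha,\beta>0$. The function $F$ has at most one inflection point, so its minorant consists of an arc of $F$, a straight segment, or one of each.

For a bell-shaped density with $x$ beyond the mode, the segment is tangent to $F$ at the point $c_x<x$ defined by $F(x)-F(c_x)=(x-c_x)f(c_x)$. Before the mode we set $c_x=x$. For a U-shaped density, the tangent from the origin touches $F$ at the point $d$ defined by $F(d)=df(d)$. These are the matching points of Ref.~\cite{fontanari2}, and the arcs are its pinned intervals:
\begin{center}
\begin{tabular}{lll}
\toprule
Density & Parameters & Pinned interval $\mathcal P_x$\\
\midrule
decreasing & $\alpha\le1\le\beta$ & empty\\
increasing & $\beta\le1\le\alpha$ & $(0,x)$\\
bell-shaped & $\alpha,\beta>1$ & $(0,c_x)$\\
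U-shaped & $\alpha,\beta<1$ & $(d,x)$, empty if $x\le d$\\
\bottomrule
\end{tabular}
\end{center}
For the uniform density, either of the first two rows may be used.

Equation~(\ref{eq:psi}) reproduces the four rates of Ref.~\cite{fontanari2}, and Eq.~(\ref{eq:profile}) reproduces its four profiles. Equation~(\ref{eq:conc}) proves the concentration that was tested there by simulation. The new term follows from Eqs.~(\ref{eq:main}) and (\ref{eq:P}):
\begin{equation}
\log P_N(k)=-NI_P(k/N)-\kappa N^{1/3}\int_{\mathcal P_x}\left(\frac{\alpha-1}t-\frac{\beta-1}{1-t}\right)^{2/3}dt+o(N^{1/3}),
\label{eq:betaP}
\end{equation}
where
\begin{equation}
I_P(x)=x\log x+(1-x)\log\frac{1-x}{1-F(x)}-\psi_Q(x).
\end{equation}
For power-law thresholds, $F(t)=t^\alpha$ with $\alpha\ge1$, everything is elementary:
\begin{equation}
\log Q_{N,k}=n\left[\alpha\log a+\log\alpha+1-\alpha\right]-3\kappa(\alpha-1)^{2/3}n^{1/3}+o(n^{1/3}).
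\end{equation}
For $\alpha=1$ and $\beta<1$, the coefficient is $\mathcal A(x)=3(1-\beta)^{2/3}[1-(1-x)^{1/3}]$.

Whenever $\mathcal A(x)>0$, the quantity $N^{-1}\log Q_{N,k}$ differs from $\psi_Q(a)$ by a term of order $N^{-2/3}$. This term is present at every $x$ for a bell-shaped density, but only at $x>d$ for a U-shaped one. That is consistent with the larger finite-size deviations reported for $\mathrm{Beta}(2,2)$ in Ref.~\cite{fontanari2}.

\subsection{Polygonal minorants: polynomial corrections}

Let $F$ be arbitrary and $k=\lfloor xN\rfloor$. We show that $\Delta_{N,k}=O(\log N)$ if and only if $\Phi_x$ has finitely many straight pieces and no other part.

Suppose that $\Phi_x$ is not such a polygon. For every $M$, there are then $M$ disjoint intervals in $(0,x)$ on each of which $\phi_x$ increases by a positive amount. Property 1 gives $K\ge\frac M2\log N-O(1)$, so $\Delta_{N,k}/\log N\to\infty$ by Eq.~(\ref{eq:finite}).

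Suppose that $\Phi_x$ is a polygon. Equations~(\ref{eq:shift}) and (\ref{eq:logcomp}), with $b=x$ and $\delta=x-a<2/N$, give $\log\Pi_{N,k}\le N\psi_Q(x)+O(1)$. On the other hand, $Q_{N,k}$ can only decrease if we replace $u_j$ by the convex sequence $\Phi_x(j/N)$. This sequence has a bounded number of nonzero bends, so its $K$ is $O(\log N)$. By Jensen's inequality, its product of slopes in Eq.~(\ref{eq:factor}) is at least $e^{N\psi_Q(x)-O(1)}$. Equation~(\ref{eq:finite}) now gives $\Delta_{N,k}=O(\log N)$ and
\begin{equation}
\log Q_{N,k}=N\psi_Q(x)+O(\log N).
\end{equation}
This covers all the Beta cases in which the integral in Eq.~(\ref{eq:betaP}) vanishes.

\subsection{Singular curvature: intermediate exponents}

Let $\mu$ be the natural measure on the symmetric Cantor set of dimension $D\in(0,1)$ in $[0,1]$. Take the continuous positive density $f(t)\propto\exp\mu([0,t])$. Then $F$ is convex and $\mathcal A(x)=0$. For $I=\{p,\ldots,q\}$,
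\begin{equation}
\mu\Big(\Big[\frac pN,\frac qN\Big]\Big)\le\epsilon(I)\le\mu\Big(\Big[\frac{p-1}N,\frac{q+1}N\Big]\Big)\le C\Big(\frac{|I|}N\Big)^D .
\end{equation}
Put $\ell_*=N^{2D/(2D+1)}$, so that $(N/\ell_*)^D=\sqrt{\ell_*}$.

The Cantor construction provides on the order of $\sqrt{\ell_*}$ disjoint intervals, of length comparable to $\ell_*$, with $\sigma\ge c$. Hence $K\ge c\sqrt{\ell_*}$.

Conversely, in any disjoint family, the intervals of length at most $\ell_*$ contribute at most $\sqrt{\ell_*}\sum_j\epsilon_j\le\sqrt{\ell_*}$. Among those with length in $(2^i\ell_*,2^{i+1}\ell_*]$, only $O(2^{-iD}\sqrt{\ell_*})$ have nonzero mass, by the covering numbers of the Cantor set. Each of them contributes $O(i+1)$. Summing over $i\ge0$ gives $K\le C\sqrt{\ell_*}$.

By Eqs.~(\ref{eq:finite}) and (\ref{eq:Pi2}), for $k/N\to x\in(0,1]$ and large $N$,
\begin{equation}
cN^{D/(2D+1)}\le N\psi_Q(a)-\log Q_{N,k}\le CN^{D/(2D+1)} .
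\end{equation}
Every exponent in $(0,1/3)$ therefore occurs.

\section{Discussion}\label{sec:discussion}

The greatest convex minorant of the threshold distribution controls rare cascades at two levels. Its slope gives the exponential rate and the profile of the recruits. Its curvature gives the next correction. Where the minorant is curved, the number of agents waiting to be recruited must stay positive but small, and this confinement produces the Airy term. Corners and singular curvature cost less, and Eq.~(\ref{eq:finite}) measures how much.

The bounds in Eq.~(\ref{eq:finite}) hold for every nondecreasing boundary. They thus also estimate one-sided crossing probabilities of uniform order statistics in general, or equivalently the volumes of Pitman--Stanley polytopes~\cite{pitman}.

We have not determined the algebraic prefactor of $Q_{N,k}$, nor the best constants in Eq.~(\ref{eq:finite}). The Cantor examples show that the remainder in Eq.~(\ref{eq:main}) cannot be reduced to a smaller power of $N$ in general. A third term would require further regularity of $F$.

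\appendix

\section{Comparison of the minorants}\label{app:minorant}

We verify Property 1. The function $F(t^-)$ is lower semicontinuous, so the standard facts about convex envelopes apply. The minorant $\Phi_b$ is continuous and nondecreasing, with $\Phi_b(0)=0$ and $\Phi_b(b)=F(b^-)$. It is affine on every interval on which it stays strictly below $F(t^-)$. If it touches $F(t^-)$ at $s$, then $\Phi_b=\Phi_s$ on $[0,s]$.

The sequence $\Phi_b(j/N)$ is convex and lies below $u_j$, hence below $v_j$. Since $\Phi_b$ lies below its chords, the first inequality in Eq.~(\ref{eq:shift}) follows. For the second, let $t>\delta$ and $j=\lceil N(t-\delta)\rceil$. Then $j\le n$ and $j/N<t$, so $\hat v(t-\delta)\le u_j\le F(t^-)$. Thus $\hat v(t-\delta)$ is a convex minorant of $F(t^-)$, and it lies below $\Phi_b$.

The convex function $s\mapsto(s-t/2)_+F(t/2)$ lies below $F(s^-)$, so $\Phi_b(t)\ge\frac t2F(t/2)$. Convexity also gives
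\begin{equation}
t\phi_b(t)\ge\Phi_b(t),\quad (b-t)\phi_b(t)\le1,\quad j\lambda_j\ge v_j\ge\Phi_a(j/N),\quad (n-j+1)\lambda_j\le1 .
\end{equation}
These inequalities prove Eq.~(\ref{eq:slopes}).

For $b<b'$, maximality gives $\Phi_b(t-b'+b)\le\Phi_{b'}(t)$ on $[0,b']$, and $\Phi_{b'}\le\Phi_b$ on $[0,b]$. Hence $\Phi_a\to\Phi_x$ on $[0,x)$, and then $\hat v\to\Phi_x$ by Eq.~(\ref{eq:shift}).

Finally, suppose that $\Phi_x$ is not affine on $(y,x)$. It is then not affine on $(y,y')$ for some $y'<x$. For $a$ close to $x$, the same is true of $\Phi_{\max(a,x)}$, which must therefore touch $F(t^-)$ at some $s\in(y,y')$. On $[0,s]$ we have
\begin{equation}
\Phi_s=\Phi_{\max(a,x)}\le\Phi_{\min(a,x)}\le\Phi_s ,
\end{equation}
so $\Phi_a=\Phi_x$ on $[0,y]$.

\section{Technical justification of the tube estimate}\label{app:tube}

We verify Property 2. Divide time into consecutive blocks. A block starting at time $t$, where $r_t=r$, has length $\max\{1,\lfloor r/4\rfloor\}$. Since $r_t\le\ell-t+1$, the blocks end exactly at $\ell$. Each block has length at least $r/8$, and $r_j\le2r$ on it. The number of blocks is thus at most $16\sum_j1/r_j$.

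Let $r'$ be the value of $r_j$ at the end of a block. It suffices to show that, from any point of $V(r)$, the walk stays in the tube and ends in $V(r')$ with probability at least a universal $c>0$.

If $r,r'\le100$, the walk can stay at zero, which has probability at least $e^{-25}$.

Otherwise $r>80$, and $3r/4\le r_j\le5r/4$ on the block. The interval $[0,3\sqrt r]$ then lies inside the tube. The block has at least $2\sqrt r$ steps, and the walk can move down by one, stay in place, or move up by any amount. So some monotone path leads from $V(r)$ to $V(r')$ inside the tube. This gives a positive bound for each fixed $r$.

For large $r$, the set $V(r')$ contains all integers in $[1.2\sqrt r,1.7\sqrt r]$. Brownian motion started in $[1,2]$ has a uniformly positive probability of staying in $(0,3)$ until time $1/4$ and ending in $(1.2,1.7)$. Donsker's theorem therefore gives a bound that is uniform in large $r$. The Markov property completes the proof.

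We also record a variant for an ascending tube. Apply the same blocks to $r_j=\min\{j+1,R\}$, with $R>100$, and stop at the first block endpoint where $r_j=R$. This time is deterministic and at most $2R$. With probability at least $R^{-C}$, the walk started from zero is then in $V(R)$ and has stayed in $[0,4\sqrt R]$.

\section{Estimates on the Brownian scale}\label{app:brownian}

Let $W$ be standard Brownian motion. Consider $\mathcal H=-\frac12\,d^2/dy^2+\rho y$ on $(0,\infty)$, with a Dirichlet condition at the origin. Its spectrum is discrete. The lowest eigenvalue $E_0=\kappa\rho^{2/3}$ is simple, with positive eigenfunction $\chi(y)=\mathrm{Ai}((2\rho)^{1/3}y-\omega_1)$. The Feynman--Kac formula reads
\begin{equation}
e^{-T\mathcal H}g(y)=\mathbb E_y\Big[e^{-\rho\int_0^TW_s\,ds}\,g(W_T);\ \min_{[0,T]}W>0\Big].
\end{equation}
The kernel of $e^{-\mathcal H}$ is dominated by the Gaussian kernel, so this operator maps $L^2$ boundedly into $L^\infty$. Also $e^{-\mathcal H}1\le Ce^{-\rho y}$ belongs to $L^2$. Write $e^{-T\mathcal H}=e^{-\mathcal H}e^{-(T-2)\mathcal H}e^{-\mathcal H}$ and apply the spectral theorem to the middle factor. For $g=1$ and for $g=\mathbf 1_{(1,2)}$, we obtain
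\begin{equation}
e^{E_0T}e^{-T\mathcal H}g\longrightarrow c_g\,\chi\quad\text{uniformly as }T\to\infty,\qquad c_g>0 .
\label{eq:spectral}
\end{equation}

\subsection{Cost of one block}

Define $\Theta_T(\rho)=\sup_{y>0}e^{-T\mathcal H}1(y)$. Its decay rate is $E_0$, by Eq.~(\ref{eq:spectral}).

Take any sequence of starting points $y_N$, and pass to a subsequence along which $y_NN^{-1/3}\to y\in[-\infty,\infty]$. By Donsker's theorem and the Skorokhod representation, we may assume that
\begin{equation}
N^{-1/3}\left(S_{\lfloor sN^{2/3}\rfloor}-y_N\right)\longrightarrow W_s
\end{equation}
uniformly on $[0,T]$, almost surely, with $W_0=0$. By hypothesis, the measures with mass $N^{1/3}\epsilon_j$ at $jN^{-2/3}$ converge weakly to $\rho\,ds$.

If $y$ is infinite, the product of the weights tends to zero. If $y+W$ is negative somewhere, it is negative on an interval. That interval eventually contains a nonzero bend, so the product vanishes. In the remaining case, the upper limit of the product is at most $\exp[-\rho\int_0^T(y+W_s)\,ds]$. The products are bounded by one, and the event $\min(y+W)=0$ has probability zero. The reverse Fatou lemma now gives Property 3.

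\subsection{Cost of constant bends}

Fix $\eta>0$. By Eq.~(\ref{eq:spectral}), we can choose $T$ such that
\begin{equation}
\inf_{1\le y\le2}e^{-T\mathcal H}\mathbf 1_{(1,2)}(y)>e^{-(E_0+\eta)T}.
\end{equation}
Let $R=\lfloor N^{2/3}\rfloor$. Consider the paths of $\lfloor TR\rfloor$ steps that start at a given point of $V(R)$, stay nonnegative and end in $V(R)$, weighted by $\exp(-\frac\rho N\sum_jS_j)$. The corresponding Brownian functional is bounded and lower semicontinuous. By Donsker's theorem and compactness of $[1,2]$, their total weight is at least $e^{-(E_0+\eta)T}$ for large $N$, uniformly in the starting point.

We build an excursion of length $L$ in three stages. First, use the ascending tube of \ref{app:tube} to reach $V(R)$. Next, use blocks of $\lfloor TR\rfloor$ steps until the remaining time $\ell$ lies between $R$ and $(T+1)R$. Finally, return to zero by Property 2, with $r_j=\min\{R,\ell-j+1\}$.

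The first and last stages take $O(R)$ steps at heights $O(\sqrt R)$. Their area penalty is $O(1)$, and their probabilities are at least $e^{-O(\log N)}$. Hence
\begin{equation}
-\log z_L(\rho/N,\ldots,\rho/N)\le(E_0+\eta)\,\frac{TL}{\lfloor TR\rfloor}+O(\log N).
\end{equation}
Since $L/R\sim N^{1/6}$ and $\eta$ is arbitrary, Property 4 follows.

\end{document}
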